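\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\len}{length}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}

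\title[Heegner systems over quadratic fields]{Heegner systems over quadratic fields and the finiteness of Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$, and $K$ a quadratic field over which $E$ has root number $-1$. Darmon conjectured that $E$ has a non-trivial Heegner system, that is, a family of points over the ring class fields of $K$ which satisfies the norm relations of Heegner points, even when $K$ is real. In this article, we deduce this conjecture from the finiteness of the Tate--Shafarevich groups of those ring class twists of $E$ whose Selmer corank is one. The main step is an unconditional construction, by means of pure spinors, of such families in the $p$-adic Selmer groups for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}

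Let $E$ be an elliptic curve over $\Q$ of conductor $N$. Let $K$ be a quadratic field, real or imaginary, with discriminant $D$ and character $\eta$. We denote by $\mca{N}$ the set of positive integers prime to $N$. For $n\in\mca{N}$, let $H_n$ be the ring class field of the order $\Z+n\mca{O}_K$, and put $G_n:=\Gal(H_n/K)$. (If $K$ is real, we use the narrow ring class fields. The proofs apply to the wide ones without change.) The elements of $\Gal(H_n/\Q)\setminus G_n$ have order two, and are called \emph{reflections}.

For a prime $\ell\nmid N$, we put $a_\ell:=\ell+1-\#E(\F_\ell)$ and
\[
A_\ell:=a_\ell-\sum_{\lambda}\sigma_\lambda ,
\]
where $\lambda$ runs through the primes of $K$ of norm $\ell$, and $\sigma_\lambda$ is the Frobenius element. We also put $i_{\ell,1}:=\ell-\eta(\ell)$, and $i_{\ell,k}:=\ell$ for $k\ge2$.

\begin{dfn}
A family $\{P_n\in E(H_n)\}_{n\in\mca{N}}$ is called a \emph{Heegner system} if the following hold for all $n\in\mca{N}$ and all primes $\ell\nmid N$.
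\begin{itemize}
\item[(H1)] If $\ell\nmid n$, then $\Tr_{H_{n\ell}/H_n}P_{n\ell}=A_\ell P_n$.
\item[(H2)] If $k:=\ord_\ell n\ge1$, then $\Tr_{H_{n\ell}/H_n}P_{n\ell}=a_\ell P_n-u_{n,\ell}P_{n/\ell}$, where $u_{n,\ell}:=i_{\ell,k}/[H_n:H_{n/\ell}]$.
\item[(H3)] For each reflection $\tau$, there is $\sigma\in G_n$ such that $\tau P_n\equiv-w(E/\Q)\,\sigma P_n$ modulo torsion. Here $w$ denotes the root number.
\end{itemize}
It is called \emph{non-trivial} if some $P_n$ has infinite order.
\end{dfn}

\begin{rem}
This is the definition in \cite[Chapter 3]{Da2}, with the unit index $u_{n,\ell}$ written out. This index is $1$ when $D<-4$. For real $K$ it has to be retained. Indeed, without it, computing the trace of $P_{q\ell^2}$ to $H_1$ in two ways would give the extra relation $([H_{q\ell}:H_q]-[H_\ell:H_1])A_qP_1=0$ for primes $q\neq\ell$.
\end{rem}

Darmon conjectured that a non-trivial Heegner system exists whenever $w(E/K)=-1$. (See \cite[Conjecture 3.16]{Da2}.) For imaginary $K$, such systems come from CM points on modular and Shimura curves (see \cite{Da2} and \cite{KP}). For real $K$, the candidates are the Stark--Heegner points of \cite{Da1}. These are local points whose algebraicity is conjectural, although Bertolini and Darmon \cite{BD} proved it for certain combinations attached to genus characters. As far as we know, the conjecture for real $K$ has not been deduced before from any of the standard conjectures.

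In order to state our results, let $\mca{X}$ be the set of $\overline{\Q}$-valued characters of the groups $G_n$. For $\chi\in\mca{X}$, we denote by $c(\chi)$ the least $n$ such that $\chi$ factors through $G_n$. Let $E_\chi$ be the abelian variety $E\otimes\Z[\chi]$ over $K$, where the Galois group acts on $\Z[\chi]$ via $\chi^{-1}$. For $P_n\in E(H_n)$ with $c(\chi)\mid n$, we put
\[
P_n(\chi):=\sum_{g\in G_n}gP_n\otimes\chi(g)^{-1}\in E_\chi(K).
\]
For each prime $p$, we fix an embedding $\overline{\Q}\subseteq\overline{\Q}_p$. It determines a prime $\mf{P}$ of $\Z[\chi]$. Let $\Sel_p(\chi)$ be the $\mf{P}^\infty$-Selmer group of $E_\chi/K$, and $r_p(\chi)$ its corank over $\Z_p[\chi]$. We put
\[
\mca{X}_1:=\{\chi\in\mca{X}\mid r_p(\chi)=1\text{ for at least one prime }p\},
\]
and consider the following condition.
\begin{itemize}
\item[(Fin)] \textit{The group $\Sha(E_\chi/K)$ is finite for every $\chi\in\mca{X}_1$.}
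\end{itemize}
Note that (Fin) holds if all the groups $\Sha(E/H_n)$ are finite. In that case, $\mca{X}_1$ is the set of characters which occur exactly once in the Mordell--Weil groups.

Our first main theorem says that Darmon's conjecture follows from (Fin).

\begin{thm}\label{thmA}
Assume {\rm (Fin)} and $w(E/K)=-1$. Then there exists a non-trivial Heegner system attached to $(E,K)$.
\end{thm}

We obtain it from the following more precise result.

\begin{thm}\label{thmB}
Assume {\rm (Fin)}. Then there exists a family $\{P_n\in E(H_n)\}_{n\in\mca{N}}$ satisfying {\rm (H1)} and {\rm (H2)} such that, for each $\chi\in\mca{X}$, the point $P_{c(\chi)}(\chi)$ has infinite order if and only if $\chi\in\mca{X}_1$.
\end{thm}

The $p$-adic counterpart does not need (Fin).

\begin{thm}\label{thmC}
Let $p$ be any prime, and $\chi_0\in\mca{X}$ a character with $r_p(\chi_0)=1$. Then there exists a family $\{z_n\in H^1_f(H_n,T_pE)\}_{n\in\mca{N}}$ satisfying {\rm (H1)} and {\rm (H2)} such that the $\chi_0$-component of $z_{c(\chi_0)}$ is not torsion.
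\end{thm}

In these theorems, nothing is assumed on the Galois images, the reduction types or $\gcd(N,D)$. On the other hand, Theorems \ref{thmA} and \ref{thmB} are conditional on (Fin), which we cannot remove. Our systems are not canonical, and we do not relate them to $L$-values or to Stark--Heegner points.

\subsection{Strategy}

Kato \cite{Ka} observed that compatible bases of determinants of Galois cohomology yield Euler systems. This gives algebraic constructions of Euler systems of cyclotomic type (see \cite{BS} and \cite{BDSS}). The factor $A_\ell$ behaves like a square root of the Euler factor of $E/K$, so we need a square root of the determinant.

Fix $p$ and a level $m$. Over a local factor $R$ of $\Z_p[G_m]$, we attach a free quadratic module $W_v$ to each place $v$, and realize the global cochains as a Lagrangian in $\bigoplus W_v$. This is a cochain version of the description of Selmer groups by Poonen and Rains \cite{PR2}. It is also related to the skew-Hermitian complexes of Mazur and Rubin \cite{MR1}. The Lagrangian gives a multilinear map which turns a collection of local spinors into a global Selmer class. Hence the norm relations become a local problem, namely, to find spinors which satisfy them and which are pure after each specialization of $R$ to a DVR.

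We solve this local problem by using Fitting ideals of the cokernels of local trace maps and, at a supersingular prime, by using local points as in \cite{Ko} and \cite{BKO}. The divisibility of the resulting class at a given character is bounded independently of $m$. Under (Fin), the bound is zero for almost all $p$. This gives the Mittag-Leffler property for the lattices of global solutions of (H1) and (H2) at finite levels.

In \S\ref{secprel}, we collect preliminaries. In \S\ref{seccoh}, we construct the quadratic modules and the global Lagrangian. The local problem is treated in \S\ref{secspin} and \S\ref{secp}. We prove the main results in \S\ref{secproof}, and give an application in \S\ref{secapp}.

\section*{Notation}

We put $T:=T_pE$ and $\mca{O}_\chi:=\Z_p[\chi]$. Let $T_\chi$ be $T\otimes\mca{O}_\chi$, with $G_K$ acting on the second factor via $\chi^{-1}$. For $z\in H^1(H_n,T)$, Shapiro's lemma gives a class $z(\chi)\in H^1(K,T_\chi)$, compatibly with the Kummer maps. The subscript $f$ refers to the conditions of Bloch and Kato \cite{BK}. At a place not above $p$, the local cohomology groups $H^1$ of our lattices are finite, and $H^1_f=H^1$.

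For $\ell\nmid N$ and $k\ge0$, we put
\[
U_{\ell,k}:=(\Z_\ell+\ell^k\mca{O}_K\otimes\Z_\ell)^\times/\Z_\ell^\times .
\]
Then $[U_{\ell,k-1}:U_{\ell,k}]=i_{\ell,k}$. If $n\mid m$, the group $G_n$ is the quotient of $G_m$ by the images of the groups $U_{\ell,\ord_\ell n}$. We put $c_v(\chi):=\ord_vc(\chi)$, with the convention $\ord_\infty=0$.

If $x$ is an element of a finitely generated module $Y$ over a DVR with uniformizer $\varpi$, then $\partial(x)$ denotes the supremum of the $j$ such that $x\in\varpi^jY+Y_{\mathrm{tors}}$. We write $(\cdot)^\wedge$ for the pro-$p$ completion, $(\cdot)^*$ for the linear dual, and $\Fitt_i$ for the $i$-th Fitting ideal.

\section{Preliminaries}\label{secprel}

In \S\ref{ssnorm}, we rewrite the norm relations in terms of characters. In \S\ref{sspure}, we recall some facts on pure spinors.

\subsection{Norm relations}\label{ssnorm}

Let $\chi\in\mca{X}$, $\ell\nmid N$ and $c:=c_\ell(\chi)$. We define $e_k=e_{\ell,k}(\chi)$ as follows. We put $e_k:=0$ for $k<c$, and $e_c:=1$. If $c=0$, we put $e_1:=\chi(A_\ell)$. Finally, we put
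\[
e_{k+1}:=a_\ell e_k-i_{\ell,k}e_{k-1}\qquad(k\ge\max\{c,1\}).
\]
Let $e_n(\chi):=\prod_{\ell\nmid N}e_{\ell,\ord_\ell n}(\chi)$.

\begin{lem}\label{lemchar}
A family $\{P_n\}$ of points or of Selmer classes, indexed by $\mca{N}$ or by the divisors of some $m\in\mca{N}$, satisfies {\rm (H1)} and {\rm (H2)} modulo torsion if and only if
\[
P_n(\chi)\equiv e_n(\chi)P_{c(\chi)}(\chi)
\]
modulo torsion whenever $c(\chi)\mid n$.
\end{lem}

\begin{proof}
Take the $\chi$-components of the relations at level $n$. The trace of $P_{n\ell}$ gives $P_{n\ell}(\chi)$. The term $u_{n,\ell}P_{n/\ell}$ gives $i_{\ell,k}P_{n/\ell}(\chi)$ if $c(\chi)\mid n/\ell$, and gives zero otherwise.
\end{proof}

\subsection{Pure spinors}\label{sspure}

Let $\Lambda$ be a complete Noetherian local ring, in which $2$ need not be a unit. A \emph{quadratic module} is a free $\Lambda$-module $W$ of finite rank with a quadratic form $q$ such that $\langle x,y\rangle:=q(x+y)-q(x)-q(y)$ is perfect. A \emph{Lagrangian} is a direct summand of half rank on which $q$ vanishes. We use the following standard facts (see \cite{Ch} and \cite{Kn}).

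Suppose that the reduction of $W$ over the residue field has a Lagrangian. Then $W$ is hyperbolic, and its Clifford algebra is the endomorphism algebra of a free $\Z/2$-graded module $S=S^0\oplus S^1$, the \emph{spinor module}. Its formation commutes with base change, and takes orthogonal sums to graded tensor products.

Every Lagrangian $L$ has a Lagrangian complement. Up to a shift of the grading, we can then identify $S$ with $\bigwedge L$ so that $L$ acts by exterior multiplication and the complement acts by contraction. In particular, $S/LS$ is free of rank one, and
\[
S[L]:=\{s\in S\mid Ls=0\}
\]
is a direct summand of rank one. It lies in $S^0$ or in $S^1$, and this defines the \emph{parity} of $L$.

If $W=W_+\oplus W_-$ with Lagrangians $W_\pm$, we may take $S=\bigwedge W_+$. For a Lagrangian $L=L_+\oplus L_-$ with $L_\pm\subseteq W_\pm$, we then have
\begin{equation}\label{eqsplit}
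S[L]=\det L_+ .
\end{equation}

\begin{lem}\label{lemminor}
Let $L$ be a Lagrangian of rank $r$ and parity $\epsilon$. Let $x_1,\dots,x_j\in L$ with $j\in\{r-1,r\}$, and let $J$ be the ideal generated by the $j\times j$ minors of their coordinate matrix. Then $x_1\cdots x_j\,S^{\epsilon-j}=J\cdot S[L]$. If $j=r$, then we also have $x_1\cdots x_r\,S=J\cdot S[L]$.
\end{lem}

\begin{proof}
In the model $\bigwedge L$, the only homogeneous part which contributes is $\bigwedge^{r-j}L$.
\end{proof}

\begin{lem}\label{lempair}
Suppose that $\Lambda$ is a DVR or a field. Let $M$ and $L$ be Lagrangians, and $b_1,\dots,b_r$ a basis of $M\cap L$. Let $s$ be a generator of $S[L]$, and $\theta\colon S\to\Lambda$ a surjection with kernel $MS$. Then the following hold for $w_1,w_2,\ldots\in W$.
\begin{enumerate}[{\rm (i)}]
\item The parities of $M$ and $L$ differ by $\rk M-r$.
\item We have $\theta(w_1\cdots w_js)=0$ if $j<r$ or $j\not\equiv r\bmod2$.
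\item There is $\gamma\ne0$ such that $\theta(w_1\cdots w_rs)=\gamma\det(\langle w_i,b_j\rangle)$. If $\Lambda$ is a DVR, the torsion submodule of $W/(M+L)$ has length $2\partial(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\langle x,y\rangle$ is a unit for some $x\in M$ and $y\in L$, we can split off the plane spanned by $x$ and $y$. Otherwise $L$ and $M$ have the same reduction. Then $L$ is the graph of an alternating map from $M$ to a Lagrangian complement, and we put this map in normal form.

Thus $(W,M,L)$ is an orthogonal sum of blocks of three kinds: planes equal to $M\oplus L$, planes in which $M=L$, and blocks of rank four in which $L$ is the graph of $\left(\begin{smallmatrix}0&\gamma_i\\-\gamma_i&0\end{smallmatrix}\right)$ with $\gamma_i\ne0$. In a block of the last kind, $W/(M+L)\simeq(\Lambda/\gamma_i)^2$.

Now use the model $S=\bigwedge M$. Up to units, $\theta$ is the projection to degree zero, and
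\[
s=b_1\wedge\dots\wedge b_r\wedge\prod_i(\gamma_i+x_i\wedge x_i'),
\]
where $x_i,x_i'$ is a suitable basis of $M$ in the $i$-th block of rank four. The term of lowest degree is $(\prod\gamma_i)\,b_1\wedge\dots\wedge b_r$. All the assertions follow.
\end{proof}

\section{Lagrangians in Galois cohomology}\label{seccoh}

We fix a prime $p$, a level $m\in\mca{N}$ and a local factor $R$ of $\Z_p[G_m]$, with residue field $\F$. In \S\ref{ssmin}, we introduce the complexes which we use. We construct the local quadratic modules in \S\ref{sslocal}, and the global Lagrangian in \S\ref{ssglobal}.

A \emph{character of $R$} means a character of $G_m$ which induces a surjection $R\to\mca{O}_\chi$. For an element $x$ of an $R$-module, $x(\chi)$ denotes its image after tensoring with $\mca{O}_\chi$. An element of a free $R$-module is determined by these images.

\subsection{Minimal complexes}\label{ssmin}

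Let $\T:=\T_+\oplus\T_-$, where $\T_\pm:=T\otimes R$ and $g\in G_K$ acts on $\T_\pm$ by $g\otimes g^{\mp1}$. We let a fixed $\tau\in G_\Q\setminus G_K$ act by $\tau\otimes1$ followed by the exchange of the summands. Thus $\T$ is induced from $\T_+$, and we use Shapiro's lemma freely.

Let $\Sigma$ be a finite set of places of $\Q$ containing those dividing $pmND\infty$. Let $\Pi$ be $G_{\Q,\Sigma}$ or $G_{\Q_v}$. For finitely generated $R$-modules $Y$, the continuous cochain complex of $\T\otimes_RY$ has the form $\Hom_{\mathrm{cont}}(\mca{P}_\bullet,Y)$, where $\mca{P}_\bullet$ is a complex of projective profinite $R$-modules in non-negative degrees. Such a complex is the sum of a contractible complex and a minimal one. The latter has terms of finite rank, since the groups $H^i(\Pi,\T\otimes\F)$ are finite.

By taking duals, we obtain a complex of free $R$-modules of finite rank in degrees $\ge0$, with zero differentials over $\F$, whose tensor product with $Y$ computes $H^i(\Pi,\T\otimes Y)$ functorially in $Y$. We denote it by $C$ in the global case and by $C_v$ in the local case. The restriction maps are induced by chain maps $\loc_v\colon C\to C_v$.

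We put $W_v:=C_v^1$, and denote by $B_v(Y)\subseteq Z_v(Y)\subseteq W_v\otimes Y$ the coboundaries and the cocycles. Let $L_{v,\chi}\subseteq Z_v(\mca{O}_\chi)$ be the module of cocycles whose class lies in $H^1_f$. If $v$ splits in $K$, we take $C_v$ to be the sum of the complexes for $\T_+$ and $\T_-$, and indicate the summands by subscripts $\pm$.

\subsection{Local quadratic modules}\label{sslocal}

The Weil pairing induces an alternating pairing $[\ ,\ ]$ on $T\otimes Y$ with values in $(\Sym^2_RY)(1)$. We give the set $(\Sym^2_RY)(1)\times(\T\otimes Y)$ the group law
\[
(z,x)(z',x'):=(z+z'+[x_+,x'_-],\ x+x').
\]
Let $g\in G_K$ act on it componentwise, and let $g\notin G_K$ act by
\[
g(z,x):=\bigl(g(z-[x_+,x_-]),\ gx\bigr).
\]
For $g\notin G_K$, we have $[(gx)_+,(gx')_-]=-g[x'_+,x_-]$. It follows that this is an action by group automorphisms.

The connecting map of this central extension is a map
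\[
Q\colon H^1(\Pi,\T\otimes Y)\longrightarrow H^2(\Pi,(\Sym_R^2Y)(1))
\]
which is functorial in $Y$. By \cite[\S2]{PR1}, it is quadratic, and its polar form is, up to sign, the cup product for the commutator pairing $[x_+,x'_-]+[x_-,x'_+]$. For $Y=R$, this pairing identifies $\T$ with $\T^*(1)$. Let $\inv_v\colon H^2(\Q_v,Y(1))\to Y$ be the invariant map.

\begin{prop}\label{proplocal}
There is a quadratic form $q_v\in\Sym^2W_v^*$ making $W_v$ a quadratic module with the following properties.
\begin{enumerate}[{\rm (i)}]
\item For all $Y$ and all $z\in Z_v(Y)$, we have $q_v(z)=\inv_vQ(z)$ in $\Sym^2Y$.
\item If $b\in W_v$ and $\langle b,\cdot\rangle=\lambda\circ d$ with $\lambda\in(C^2_v)^*$, then $b\in B_v(R)$.
\item For each character $\chi$ of $R$, the module $L_{v,\chi}$ is a Lagrangian in $W_v\otimes\mca{O}_\chi$.
\item If $v$ splits in $K$, then $W_{v,+}$ and $W_{v,-}$ are Lagrangians.
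\end{enumerate}
\end{prop}

\begin{proof}
Put $Y_v:=\Coker((C^2_v)^*\to W_v^*)$, so that $Z_v(Y)=\Hom(Y_v,Y)$. The value of $\inv_vQ$ on the universal cocycle is an element of $\Sym^2Y_v$. Let $q_v$ be any lift of it to $\Sym^2W_v^*$. Then (i) holds. Since $W_v\otimes\F=H^1(\Q_v,\T\otimes\F)$, local duality shows that the polar form is perfect.

If $v$ splits, the central extension splits over $\T_+$ and over $\T_-$. So we can choose the lift in $W_{v,+}^*\otimes W_{v,-}^*$, and (iv) holds.

Let us show (ii). Put $\Lambda:=R/p^jR$. This ring is isomorphic to its Pontryagin dual as an $R$-module. We claim that
\begin{equation}\label{eqorders}
\#Z_v(\Lambda)\cdot\#B_v(\Lambda)=\#(W_v\otimes\Lambda).
\end{equation}
If $v$ is finite, then $C_v^3=0$. Local duality gives $\rk C^0_v=\rk C^2_v$ and $\#H^0(C_v\otimes\Lambda)=\#H^2(C_v\otimes\Lambda)$. So the images of the two differentials have the same order, which is (\ref{eqorders}).

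If $v=\infty$, then $W_v=0$ unless $p=2$, the field $K$ is real and $T\simeq\Z_2\oplus\Z_2(1)$ over $\mathbb{R}$. In this case, $C_v$ is the complex with terms $\T$ and differentials $\rho-1,\rho+1,\dots$, where $\rho$ is the complex conjugation. Since $\rho$ and $-\rho$ are conjugate in $\mathrm{Aut}_R(\T)$, we again obtain (\ref{eqorders}).

By (i), the module $B_v(\Lambda)$ is orthogonal to $Z_v(\Lambda)$. By (\ref{eqorders}), it is the whole orthogonal complement. Hence an element $b$ as in (ii) lies in $B_v(R)+p^jW_v$ for all $j$, and (ii) follows.

Finally, $L_{v,\chi}$ is saturated. It is isotropic since $H^1_f$ is its own orthogonal complement after inverting $p$. For finite $v$, the groups $H^0$ and $H^2$ vanish after inverting $p$, so $L_{v,\chi}$ has half rank. For $v=\infty$, this is clear from the description above.
\end{proof}

By (iii), each $W_v$ has a spinor module $S_v$. For split $v$, we take $S_v=\bigwedge W_{v,+}$.

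\subsection{The global Lagrangian}\label{ssglobal}

We enlarge $\Sigma$ so that the map
\begin{equation}\label{eqinj}
H^1(G_{\Q,\Sigma},\T\otimes\F)\longrightarrow\bigoplus_{v\in\Sigma}H^1(\Q_v,\T\otimes\F)
\end{equation}
is injective. This is possible for the following reason. The kernels are finite and decrease with $\Sigma$. So it suffices to show that an everywhere locally trivial class in $H^1(K,\T_+\otimes\F)$ is zero. By the Chebotarev density theorem, such a class is inflated from the image of $G_K$ in $\mathrm{Aut}(\T_+\otimes\F)$, and is trivial on all cyclic subgroups of this image. The Sylow $p$-subgroups of the image have order $1$ or $p$, so the class is zero.

We put $W:=\bigoplus_{v\in\Sigma}W_v$, $q:=\sum q_v$, $S:=\bigotimes S_v$ and $L_\chi:=\bigoplus L_{v,\chi}$.

\begin{prop}\label{propglobal}
There is an isomorphism $\iota$ from $C^1$ onto a Lagrangian $M\subseteq W$ such that $\iota-\loc$ takes values in $\bigoplus B_v(R)$. An element $x\in C^1\otimes Y$ is a cocycle if and only if $\iota x\in\bigoplus Z_v(Y)$.
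\end{prop}

\begin{proof}
By (\ref{eqinj}) and Poitou--Tate duality, the map $\loc\colon C^1\to W$ is a split injection onto a summand of half rank, and $\loc\colon C^2\to\bigoplus C_v^2$ is a split injection.

Apply the reciprocity law to the value of $Q$ on the universal global cocycle. By Proposition \ref{proplocal} (i), the form $q\circ\loc$ maps to zero in the symmetric square of $\Coker((C^2)^*\to(C^1)^*)$. This means that
\[
q(\loc x)=\sum_i\mu_i(x)\lambda_i(dx)
\]
for some $\mu_i\in(C^1)^*$ and $\lambda_i\in(C^2)^*$.

We extend $\lambda_i$ to $\bigoplus C^2_v$. By Proposition \ref{proplocal} (ii), there are $b_i\in\bigoplus B_v(R)$ with $\lambda_i(dx)=\langle b_i,\loc x\rangle$. Put
\[
\iota x:=\loc x-\sum_i\mu_i(x)b_i .
\]
Since $q$ vanishes on coboundaries, we have $q(\iota x)=0$. The maps $\iota$ and $\loc$ agree over $\F$, so the image of $\iota$ is a Lagrangian. The last assertion follows from $d\iota x=\loc dx$.
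\end{proof}

\begin{cor}\label{corsel}
Let $\chi$ be a character of $R$, and put $M_\chi:=M\otimes\mca{O}_\chi$. Then there is an exact sequence
\[
0\longrightarrow C^0\otimes\mca{O}_\chi\longrightarrow M_\chi\cap L_\chi\longrightarrow H^1_f(K,T_\chi)\longrightarrow0 .
\]
The torsion submodule of $(W\otimes\mca{O}_\chi)/(M_\chi+L_\chi)$ has the same length as the quotient $\Sel_p(\chi)_{/\mathrm{div}}$ of $\Sel_p(\chi)$ by its divisible part.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{propglobal} and $H^0(K,T_\chi)=0$. For the second, put $Y:=\mca{O}_\chi\otimes\Q_p/\Z_p$, which is a union of finite modules. Then $L_{v,\chi}\otimes Y$ is the module of all cocycles which satisfy the Selmer condition at $v$. So the kernel of $(M_\chi\oplus L_\chi)\otimes Y\to W\otimes Y$ is an extension of $\Sel_p(\chi)$ by the divisible module of coboundaries. Its quotient by the divisible part is isomorphic to the torsion submodule in question.
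\end{proof}

\section{Spinor systems}\label{secspin}

In \S\ref{ssdef}, we formulate the local problem. In \S\ref{ssfitt}, we construct spinors from local cohomology classes. In \S\ref{sstame}, we solve the problem at all places except a good prime $v=p$.

\subsection{Definition}\label{ssdef}

We call $s\in S_v$ \emph{admissible} if $s(\chi)$ is killed by $L_{v,\chi}$ for every character $\chi$ of $R$.

\begin{dfn}
If $v\mid N\infty$, a \emph{spinor system at $v$} is a single admissible element $s_0$. Otherwise, it is a sequence $\{s_k\}_{k\ge0}$ in $S_v$ such that, for every character $\chi$ of $R$ and $c:=c_v(\chi)$, we have
\[
L_{v,\chi}\,s_c(\chi)=0,\qquad s_k(\chi)=e_{v,k}(\chi)s_c(\chi)\quad(k\ge c).
\]
In both cases, its \emph{defect at $\chi$} is $\partial(s_{c_v(\chi)}(\chi))$.
\end{dfn}

\begin{thm}\label{thmlocal}
Let $\chi_0\in\mca{X}$. There are integers $\delta_{v,p}\ge0$, zero for all but finitely many pairs $(v,p)$, with the following property. Let $m\in\mca{N}$ be any multiple of $c(\chi_0)$, and $R$ the local factor of $\Z_p[G_m]$ of which $\chi_0$ is a character. Then there is a spinor system at $v$ whose defect at $\chi_0$ is at most $\delta_{v,p}$.
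\end{thm}

The proof occupies the rest of this section and \S\ref{secp}. We fix $\chi_0$. ``Defect'' means the defect at $\chi_0$, and ``bounded'' means bounded independently of $m$ for fixed $(v,p)$.

\subsection{Admissible spinors and Fitting ideals}\label{ssfitt}

For a quotient $\Lambda$ of $R$ which is flat over $\Z_p$, we put $\mca{E}_v(\Lambda):=H^1_f(\Q_v,\T\otimes\Lambda)$. Let $\mca{Z}_v\subseteq Z_v(R)$ be the inverse image of $\mca{E}_v(R)$. If $x\in\mca{Z}_v$, then $x(\chi)\in L_{v,\chi}$ for all $\chi$.

\begin{lem}\label{lemadm}
If the cokernel of $\mca{E}_v(R)\to\mca{E}_v(\mca{O}_{\chi_0})$ has finite length $t$, then there is an admissible $s$ with $\partial(s(\chi_0))=t$.
\end{lem}

\begin{proof}
The image of $\mca{Z}_v$ in $L_{v,\chi_0}$ contains the coboundaries, so it has colength $t$. Choose $x_1,\dots,x_r\in\mca{Z}_v$ which map to a basis of this image. By Lemma \ref{lemminor}, all elements of $x_1\cdots x_rS_v$ are admissible, and one of them has the required property.
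\end{proof}

Now let $v=\ell\nmid N$ be a prime, possibly equal to $p$. Let $R_k$ be the ring of $U_{\ell,k}$-coinvariants of $R$. For $k\geq1$, let $\nu_k\in R$ be the sum of a set of representatives of $U_{\ell,k-1}/U_{\ell,k}$. We have $\chi(\nu_k)=0$ if $k=c_\ell(\chi)$, and $\chi(\nu_k)=i_{\ell,k}$ if $k>c_\ell(\chi)$.

\begin{lem}\label{lemunr}
Suppose $R_0\ne0$. The inverse image $L_0\subseteq Z_\ell(R_0)$ of $\mca{E}_\ell(R_0)$ is a Lagrangian in $W_\ell\otimes R_0$, and $L_0\otimes\mca{O}_\chi=L_{\ell,\chi}$ for every character $\chi$ of $R_0$.
\end{lem}

\begin{proof}
The ring $R_0$ is a local factor of $\Z_p[\Gal(H/K)]$ for an extension $H/K$ unramified above $\ell$. The module $\mca{E}_\ell(R_0)$ is a direct summand of $E(H\otimes\Q_\ell)^\wedge$, which is cohomologically trivial because $E$ has good reduction.

Since $L_0$ is an extension of $\mca{E}_\ell(R_0)$ by $C_\ell^0\otimes R_0$, both $L_0$ and $(W_\ell\otimes R_0)/L_0$ are cohomologically trivial. They are torsion-free, and hence free over $R_0$. So $L_0\otimes\mca{O}_\chi$ is a direct summand contained in $L_{\ell,\chi}$ and of the same rank. The assertions follow.
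\end{proof}

Let $s^\circ\in S_\ell\otimes R_0$ generate the line killed by $L_0$. We define an ideal of $R_0$ and an $R_0$-module by
\begin{align*}
J_\ell&:=\{a\in R_0\mid as^\circ\text{ lifts to an admissible element of }S_\ell\},\\
\mca{Q}_\ell&:=\Coker(\mca{E}_\ell(R)\to\mca{E}_\ell(R_0)).
\end{align*}

\begin{lem}\label{lemfitt}
Suppose $R_0\neq0$.
\begin{enumerate}[{\rm (i)}]
\item If $\ell$ splits in $K$, then $J_\ell\supseteq\Fitt_0(\mca{Q}_{\ell,+})$.
\item If the parity of $L_{\ell,\chi}$ is the same for all characters $\chi$ of $R$, then $J_\ell\supseteq\Fitt_1(\mca{Q}_\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\mca{Q}_\ell$ is the quotient of the free module $L_0$ by the image of $\mca{Z}_\ell$.

In (i), put $r:=\rk L_{0,+}$, which is also the rank of every $L_{\ell,\chi,+}$. By (\ref{eqsplit}), the exterior product of any $r$ elements of $\mca{Z}_{\ell,+}$ is admissible. Over $R_0$, it is their determinant times $s^\circ$, up to a unit.

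In (ii), put $r:=\rk L_0$. If $r=0$, every spinor is admissible. Otherwise, let $\epsilon$ be the common parity, and take $x_1,\dots,x_{r-1}\in\mca{Z}_\ell$. By Lemma \ref{lemminor} over each $\mca{O}_\chi$, the elements of $x_1\cdots x_{r-1}S_\ell^{\epsilon-r+1}$ are admissible. The same lemma over $R_0$ shows that $J_\ell$ contains the minors of size $r-1$ of these vectors. Such minors generate $\Fitt_1(\mca{Q}_\ell)$.
\end{proof}

\subsection{Bad places and primes different from $p$}\label{sstame}

First, suppose that $v\mid N\infty$. We apply Lemma \ref{lemadm}. If $v\ne p$, the group $\mca{E}_v(\mca{O}_{\chi_0})$ is finite and independent of $m$. It vanishes for almost all $p$: for finite $v$ it is a primary part of the torsion of $E_{\chi_0}(K\otimes\Q_v)$, and for $v=\infty$ it is killed by $2$. If $v=p$, then $H_m/H_{c(\chi_0)}$ is unramified above $p$. The trace is therefore surjective on the formal group of a fixed integral model of $E$, and the cokernel in Lemma \ref{lemadm} has bounded length.

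Next, let $v=\ell\nmid Np$. Since $U_{\ell,1}$ is pro-$\ell$, all characters of $R$ have the same kernel on it. In each of the following cases, we specify the first terms of the system and continue by
\[
s_{k+1}:=a_\ell s_k-\nu_ks_{k-1}.
\]

\emph{Case 1: $R_0=0$.} All characters of $R$ have the same exponent $c\ge1$ at $\ell$. The inertia groups of $K$ above $\ell$ act on $\T_\pm\otimes\F$ by non-trivial scalar characters, so $W_\ell=0$ and $S_\ell=R$. We take $s_k=0$ for $k<c$, and $s_c=1$. The defect is zero.

\emph{Case 2: $R_0\ne0$ and $\ell\mid c(\chi_0)$.} All characters of $R$ have exponent at most $1$ at $\ell$, and $p$ divides the order of $\chi_0$. So only finitely many pairs $(\ell,p)$ occur. Choose $u\in U_{\ell,0}$ with $\chi_0(u)\ne1$, and $s$ as in Lemma \ref{lemadm}. We take $s_0=0$ and $s_1=(u-1)s$. The defect is bounded.

\emph{Case 3: $\ell\nmid c(\chi_0)$.} Again all exponents are at most $1$. We claim that $A_\ell\in J_\ell$. Granting this, we take any lift $s_0$ of $s^\circ$ and an admissible lift $s_1$ of $A_\ell s^\circ$. The defect is zero.

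Let us prove the claim. Since $\nu_1s_0$ is admissible, we have $\ell-\eta(\ell)\in J_\ell$. So we may assume that $p$ divides $\ell-\eta(\ell)$. In particular, $\ell\nmid D$. Let $\mathrm{Fr}$ be the Frobenius at $\ell$ acting on $T$.

If $\ell$ splits, then $\mca{E}_{\ell,+}(R_0)=(T\otimes R_0)/(\mathrm{Fr}-\sigma)$, where $\sigma$ is the Frobenius element of a prime above $\ell$. By Lemma \ref{lemfitt} (i), the ideal $J_\ell$ contains
\[
\sigma^2-a_\ell\sigma+\ell=-\sigma A_\ell+(\ell-1),
\]
and the claim follows.

Suppose that $\ell$ is inert. Then $\mca{E}_\ell(R_0)=R_0\otimes T/(\mathrm{Fr}^2-1)T$, and
\[
\mathrm{Fr}^2-1=a_\ell\mathrm{Fr}-(\ell+1).
\]
If $p\nmid a_\ell$, then $W_\ell=0$ and $J_\ell=R_0$. So we assume $p\mid a_\ell$. Then $W_\ell\otimes\F=\Hom(G_{K_\ell},T\otimes\F)$ has dimension four.

Let $\chi$ be a character of $R$ ramified at $\ell$. The group $G_{K_\ell}$ acts on $\mca{O}_\chi$ through a cyclic $p$-group, generated by the image $\zeta\ne1$ of an inertia element $g_0$. It acts trivially on $T_\chi/(\zeta-1)T_\chi$. So, for each $t\in T_\chi$, the map $g\mapsto(g-1)t/(\zeta-1)$ is an integral cocycle with value $t$ at $g_0$. Hence the reduction of $L_{\ell,\chi}$ meets the space of unramified classes in zero. (Compare \cite[\S5]{MR2}.) The latter space is the reduction of $L_0$, and has dimension two.

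By Lemma \ref{lempair} (i), the parity of $L_{\ell,\chi}$ is constant. So Lemma \ref{lemfitt} (ii) shows that $J_\ell$ contains the entries of $a_\ell\mathrm{Fr}-(\ell+1)$. Therefore it contains $a_\ell=A_\ell$, and the claim is proved.

\section{Spinor systems at $p$}\label{secp}

Here, we assume that $v=p\nmid N$. In \S\ref{sspoints}, we construct local points. In \S\ref{ssparity}, we prove that the parity of $L_{p,\chi}$ is constant. We complete the proof of Theorem \ref{thmlocal} in \S\ref{ssord} and \S\ref{ssss}.

\subsection{Local points}\label{sspoints}

If $p$ does not split in $K$, we put $\mca{D}:=K_p^\times/\Q_p^\times$, and let $\Phi_k/K_p$ be the abelian extension with group $\mca{D}/U_{p,k}$. If $p$ splits, we put $\Phi_k:=\Phi_0(\mu_{p^k})$, where $\Phi_0/\Q_p$ is unramified of degree divisible by $\#G_m$. In the split case, $\sigma$ denotes the Frobenius of $\Phi_0$, and we read $A_p$ as $a_p-\sigma-\sigma^{-1}$. In both cases, the local Galois group acts on $R_k$ through the Galois group of $\Phi_k$.

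A \emph{system of local points} is a sequence $y_k\in E(\Phi_k)^\wedge$ such that, modulo torsion,
\[
\Tr_{\Phi_1/\Phi_0}y_1=A_py_0,\qquad \Tr_{\Phi_{k+1}/\Phi_k}y_{k+1}=a_py_k-y_{k-1}\quad(k\ge1).
\]
We define $y_k(\chi)$ in the same way as $P_n(\chi)$. As in Lemma \ref{lemchar}, we have $y_k(\chi)\equiv e_{p,k}(\chi)y_c(\chi)$ modulo torsion for $k\ge c:=c_p(\chi)$.

Suppose that $p$ does not split. Let $\mca{K}$ be the infinite set of imaginary quadratic fields $K'$ of discriminant less than $-4p$ such that $K'_p=K_p$ and all primes dividing $N$ split in $K'$. We mark the objects attached to $K'$ by a prime. The group $\mca{D}/U_{p,k}$ maps isomorphically onto the decomposition group in $G'_{p^k}$.

Fix a modular parametrization $\pi\colon X_0(N)\to E$ with $\pi(\infty)=0$. The classical Heegner points $P'_{p^k}$ attached to the orders $\Z+p^k\mca{O}_{K'}$ satisfy (H1) and (H2) (see \cite[Chapter 3]{Da2}). So their localizations form a system of local points $\{y_k^{K'}\}$.

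\begin{lem}\label{lemnonvan}
Let $\chi$ be a character of $\mca{D}$ of finite order, and $c$ the least integer such that $\chi$ is trivial on $U_{p,c}$. Then $y^{K'}_c(\chi)$ is not torsion for all but finitely many $K'\in\mca{K}$.
\end{lem}

\begin{proof}
Put $\mf{a}:=\Z_p+p^c\mca{O}_{K_p}$, and identify $\mca{O}_{K_p}$ with $\Z_p^2$. Let $X$ be the complete modular curve with $\Gamma_0(N)$-structure and full level $p^j$-structure, where $j$ is large. For $g\in\mca{D}/U_{p,c}$, replacing the Tate module by the lattice $g\mf{a}$ defines a morphism $X\to X_0(N)$. Let $\pi_g$ be its composite with $\pi$.

A Heegner point of conductor one, together with an $\mca{O}_{K_p}$-linear trivialization of its Tate module, gives a point $x_{K'}$ of $X$. By the theory of complex multiplication, with a suitable normalization of the reciprocity map, we have $gy_c^{K'}=\pi_g(x_{K'})$. The points $x_{K'}$ are distinct. They have bounded degree over $\Q_p$, so they all lie in $X(\Phi)$ for one finite extension $\Phi/\Q_p$.

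It suffices to show that the locally analytic function
\[
\sum_g\chi(g)^{-1}\log_E\circ\,\pi_g
\]
has finitely many zeros on the compact set $X(\Phi)$. For this, it suffices that its differential $\omega$ be non-zero on each geometric component of $X$.

In the automorphic representation attached to $E$, the form $\omega$ is the projection, to an eigenspace of $K_p^\times$ of conductor $p^c$, of the spherical vector for the lattice $\mf{a}$. The endomorphism ring of $\mf{a}$ meets $K_p$ in the order of conductor $p^c$. So this vector is a test vector by Gross and Prasad \cite[\S2]{GP}, and $\omega\ne0$.

The restriction of $\omega$ to one component, extended by zero, is a linear combination with non-zero coefficients of the twists of $\omega$ by the characters of $(\Z/p^j)^\times$. Since $p\nmid N$, these twists lie in distinct automorphic representations. Hence the restriction is not zero.
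\end{proof}

For split primes, we use a variant of the construction of Kobayashi \cite[\S8]{Ko}.

\begin{lem}\label{lemhonda}
Suppose that $p$ splits in $K$ and $p\mid a_p$. There are systems of local points, compatible modulo torsion under the traces as $\Phi_0$ varies, such that $y_{c_p(\chi)}(\chi)$ is never torsion and $y_0$ generates $E(\Phi_0)^\wedge$ as a Galois module.
\end{lem}

\begin{proof}
Choose generators $\vartheta$ of normal integral bases of the fields $\Phi_0$, compatibly under the traces. Write
\[
\sum_jb_jX^j=(1-a_pX/p+X^2/p)^{-1},
\]
so that $\ord_pb_j\ge-j/2$.

We use two results of Honda \cite{Ho}. First, the formal group $\hat E$ is isomorphic over $\Z_p$ to the one with logarithm $\lambda(X)=\sum b_jX^{p^j}$. Second, let $F\in X\Phi_0[[X]]$, and put $\phi F:=F^\sigma(X^p)$. If $(p-a_p\phi+\phi^2)F\equiv0\bmod p$, then $\lambda^{-1}\circ F$ has integral coefficients. Note also that $\lambda$ maps $E(\Phi_0)^\wedge=\hat E(\Phi_0)$ isomorphically onto $p\mca{O}_{\Phi_0}$, even if $p=2$.

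Put
\[
F(X):=\sum_{j\ge0}b_j\,\sigma^j(\vartheta)\bigl((1+X)^{p^j}-1\bigr).
\]
This series converges on the open unit disc, and has integral derivative. The operator $\varphi F:=F^\sigma((1+X)^p-1)$ satisfies $(p-a_p\varphi+\varphi^2)F=p\vartheta X$. Since $F'$ is integral, we have $\varphi^iF\equiv\phi^iF\bmod p$. So $\lambda^{-1}\circ F$ is integral.

Let $\zeta_k$ be compatible primitive $p^k$-th roots of unity, with $\zeta_k:=1$ for $k\le0$. For $k\in\Z$, we put
\[
t_k:=F^{\sigma^{-k}}(\zeta_k-1)+\sigma^{-k}\varepsilon,\qquad \varepsilon:=p(p-a_p\sigma+\sigma^2)^{-1}\vartheta .
\]
For $k\ge0$, the element $t_k$ is the logarithm of a point $y_k\in\hat E(\Phi_k)$. For all $k$, we have
\[
t_k-\frac{a_p}{p}t_{k-1}+\frac1pt_{k-2}=\sigma^{-k}(\vartheta)\zeta_k .
\]
Taking traces gives $\Tr t_{k+1}=a_pt_k-t_{k-1}$ for $k\ge1$, and
\[
\Tr t_1=\frac{p-1}{p}(a_p-\sigma)\varepsilon-\sigma^{-1}\vartheta=(a_p-\sigma-\sigma^{-1})t_0 .
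\]
If $c=c_p(\chi)\ge1$, the $\chi$-component of $t_c$ is that of $\sigma^{-c}(\vartheta)\zeta_c$. It is the product of a resolvent of $\vartheta$ and a Gauss sum, so it is not zero. Finally, $t_0=\varepsilon$ generates $p\mca{O}_{\Phi_0}$ as a Galois module.
\end{proof}

\subsection{Constancy of the parity}\label{ssparity}

We use the following two theorems on the Heegner points of a field $K'\in\mca{K}$.
\begin{itemize}
\item[(N)] (Nekov\'a\v{r} \cite[Theorem 3.2]{Ne}.) If $P'_{p^k}(\xi)$ has infinite order, then $r_p(\xi)=1$.
\item[(CV)] (Cornut and Vatsal \cite[Theorem 4.1]{CV}.) Fix a character of the torsion subgroup of $\varprojlim G'_{p^k}$. For every sufficiently large $k$, it extends to a character $\xi$ of conductor $p^k$ such that $P'_{p^k}(\xi)$ has infinite order.
\end{itemize}
If $E$ has complex multiplication, then (N) requires that the CM field be not contained in $H'_{p^k}$. This holds since the CM field ramifies at a prime dividing $N$, whereas $H'_{p^k}$ does not.

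\begin{prop}\label{propparity}
Suppose that $p$ does not split in $K$. Then the parity of $L_{p,\chi}$ is the same for all characters $\chi$ of $R$.
\end{prop}

\begin{proof}
For a character $\chi$ of finite order, let $\chi^\circ$ be its part of order prime to $p$. For a character $\chi$ of $\mca{D}$, let $\bar L_\chi$ be the span of the image of $H^1_f(K_p,T_\chi)$ in $H^1(K_p,T_\chi\otimes\overline{\F}_p)$, and put
\[
d(\chi):=\dim\bar L_\chi/(\bar L_\chi\cap\bar L_{\chi^\circ})\bmod2 .
\]
This is an arithmetic local constant in the sense of \cite{MR2}. It does not change when $\chi$ is replaced by a conjugate over $\Q_p^{\mathrm{ur}}$. By Lemma \ref{lempair} (i), it suffices to show that $d(\chi)=0$.

We apply \S\ref{seccoh} to a field $K'\in\mca{K}$ and the level $p^k$. At every place other than $p$, the parity of the local Lagrangians is constant. Indeed, this follows from (\ref{eqsplit}) at the primes dividing $N$, from Lemma \ref{lemunr} at the other primes, and from $W_\infty=0$. So Lemma \ref{lempair} (i) and Corollary \ref{corsel} give
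\begin{equation}\label{eqpar}
r_p(\xi)\equiv r_p(\xi^\circ)+d(\xi|_{\mca{D}})\bmod2
\end{equation}
for every character $\xi$ of $G'_{p^k}$.

Put $\chi_1:=\chi$ and $\chi_2:=\chi^\circ$. Choose $K'$ such that Lemma \ref{lemnonvan} applies to both. Then $\chi_i$ extends to a ring class character $\xi_i$ of $K'$ of $p$-power conductor whose Heegner point has infinite order.

By (CV), for one large $k$ and for $i=1,2$, there are characters $\xi_i^\circ\rho_i$ of conductor $p^k$ with the same property, where $\rho_i$ factors through the torsion-free quotient $\Z_p$ of $\varprojlim G'_{p^k}$. By (N) and (\ref{eqpar}), we have
\[
d(\chi_i)\equiv1+r_p(\xi_i^\circ)\equiv d(\chi^\circ\cdot\rho_i|_{\mca{D}}).
\]
The characters $\rho_1$ and $\rho_2$ have the same large conductor, and hence the same order. So they are conjugate over $\Q_p^{\mathrm{ur}}$. We obtain $d(\chi)=d(\chi^\circ)=0$.
\end{proof}

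\subsection{The ordinary case}\label{ssord}

Suppose that $p\nmid a_p$. Let $\alpha$ be the unit root of $X^2-a_pX+p$. We put $\mca{A}:=A_p-i_{p,1}/\alpha$, and regard it as an element of $R$ by fixing a lift $\sigma$ of the Frobenius in the local Galois group. According as $p$ is split, inert or ramified, we have
\[
\mca{A}=\alpha^{-1}(\alpha-\sigma)(\alpha-\sigma^{-1}),\qquad\alpha-\alpha^{-1},\qquad\alpha-\sigma .
\]
Since $\alpha$ is not a root of unity, $\chi(\mca{A})\ne0$ for all $\chi$.

Suppose that $s_\infty$ is admissible, and that $s_0\in S_p$ satisfies $\alpha s_\infty=\mca{A}s_0$ over $R_0$. We put
\[
s_k:=\alpha^ks_\infty+\alpha^{-1}\nu_ks_{k-1}\qquad(k\ge1).
\]
This is a spinor system. Indeed, put $c:=c_p(\chi)$. If $c\ge1$, then $s_c(\chi)=\alpha^cs_\infty(\chi)$. If $c=0$, then $s_1(\chi)=\chi(A_p)s_0(\chi)$. For $k\ge\max\{c,1\}$, eliminating $s_\infty$ gives $s_{k+1}(\chi)=a_ps_k(\chi)-\chi(\nu_k)s_{k-1}(\chi)$.

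Let $T'\subseteq T$ be the Tate module of $\hat E$. For any finite extension $\Phi/\Q_p$, the Kummer map identifies $\hat E(\Phi)$ with $H^1(\Phi,T')$. Let $\mf{p}\mid p$ have residue degree $f$, with Frobenius lift $\sigma$. For an ideal $I\subseteq R$, the cokernel of
\begin{equation}\label{eqnorm}
H^1(K_{\mf{p}},T'\otimes R)\longrightarrow H^1(K_{\mf{p}},T'\otimes R/I)
\end{equation}
embeds in $H^2(K_{\mf{p}},T'\otimes I)$. By local duality, this is the module of coinvariants of $T'(-1)\otimes I$. So the cokernel is killed by $\alpha^f-\sigma^{-1}$.

Take $R/I=\mca{O}_{\chi_0}$. Then Lemma \ref{lemadm} gives an admissible $s$ with $\partial(s(\chi_0))$ bounded. The choice $s_0=s$ and $s_\infty=\alpha^{-1}\mca{A}s$ yields a system of bounded defect.

Now suppose that $p\nmid2Dc(\chi_0)$. We shall show that $\mca{A}\in J_p$. Then we can take $s_0$ to be a lift of $s^\circ$, and the defect is zero.

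If $p$ splits, then $\mca{E}_{p,+}(R_0)$ is an extension of $R_0/(\alpha-\sigma)$ by $H^1(\Q_p,T'\otimes R_0)$. The logarithm shows that the latter module is free of rank one. By (\ref{eqnorm}), its image in $\mca{Q}_{p,+}$ is killed by $\alpha-\sigma^{-1}$. Hence $\mca{A}\in\Fitt_0(\mca{Q}_{p,+})$, and Lemma \ref{lemfitt} (i) applies.

If $p$ is inert, then $G_{K_p}$ acts trivially on $R_0$, and acts on $R$ through the maximal pro-$p$ quotient $\Gamma\simeq\Z_p$ of $\mca{D}$. As above, the cokernel of
\[
H^1(K_p,T'\otimes\Z_p[[\Gamma]])\longrightarrow\hat E(K_p)\simeq\Z_p^2
\]
embeds in the cyclic group $\Z_p/(\alpha^2-1)$. So the image contains an element $y\notin p\hat E(K_p)$. The module $\mca{Q}_p$ is a quotient of $R_0\otimes(E(K_p)^\wedge/\Z_py)$, and $E(K_p)^\wedge/\Z_py$ is an extension of $\Z_p/(\alpha^2-1)$ by $\Z_p$. Hence $\alpha^2-1\in\Fitt_1(\mca{Q}_p)$. We conclude by Lemma \ref{lemfitt} (ii) and Proposition \ref{propparity}.

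\subsection{The supersingular case}\label{ssss}

Suppose that $p\mid a_p$. Let $\{y_k\}$ be a system of local points. By Shapiro's lemma, $y_k$ gives a class in $\mca{E}_p(R_k)$, which lies in the plus part if $p$ splits. We represent it by a cocycle, and lift the cocycle to $\tilde y_k\in W_p$ (resp.\ $W_{p,+}$). Let $x_1,\dots,x_h$ be the coboundaries of a basis of $C^0_p$ (resp.\ $C^0_{p,+}$).

If $p$ splits, then $L_{p,\chi,+}$ has rank $h+1$, and we put
\[
s_k:=\tilde y_k\wedge x_1\wedge\dots\wedge x_h .
\]
If $p$ does not split, then $L_{p,\chi}$ has rank $h+2$, and has constant parity $\epsilon$ by Proposition \ref{propparity}. In this case, we choose $s'\in S_p^{\epsilon-h-1}$, and put
\[
s_k:=\tilde y_kx_1\cdots x_hs' .
\]

For $k\ge c:=c_p(\chi)$, the difference $\tilde y_k(\chi)-e_{p,k}(\chi)\tilde y_c(\chi)$ lies in the span of the $x_i(\chi)$ after inverting $p$. So (\ref{eqsplit}) and Lemma \ref{lemminor} show that $\{s_k\}$ is a spinor system. They also show that, for a suitable $s'$, its defect is
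\begin{equation}\label{eqdefect}
\partial\bigl(y_{c_p(\chi_0)}(\chi_0)\bigr)+\len H^1_f(K_{\mf{p}},T_{\chi_0})_{\mathrm{tors}},
\end{equation}
where $\mf{p}$ is the relevant prime above $p$. By Lemma \ref{lemnonvan} and Lemma \ref{lemhonda}, we can choose the local points so that this number is finite and independent of $m$.

It remains to make (\ref{eqdefect}) zero for almost all $p$. We may assume that $p\nmid6Dc(\chi_0)$. Then the second term vanishes. If $p$ splits, the first term vanishes by Lemma \ref{lemhonda} and Lemma \ref{lemunr}. If $p$ is inert, then $\chi_0$ is trivial on $\mca{D}$, and we need a system with $y_0\notin pE(K_p)^\wedge$. We obtain it by an idea of Burungale, Kobayashi and Ota \cite{BKO}.

For large $p$, the map $\pi$ extends over $\Z_p$, and is \'etale outside a number of points of the special fibre which is bounded independently of $p$. So it is \'etale at some supersingular point with $j\ne0,1728$. This point is represented by a pair over $\F_{p^2}$ whose Frobenius endomorphism is $-p$. The lifts of this pair to $\mca{O}_{K_p}$ are mapped by $\pi$ onto a coset of $\hat E(K_p)=E(K_p)^\wedge$ in $E(K_p)$. Choose a lift whose image in $E(K_p)^\wedge$ is not divisible by $p$.

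The formal group of this lift is a Lubin--Tate group for the uniformizer $-p$. So its Tate module is $\mca{O}_{K_p}$, with Galois action given by the Lubin--Tate character. The lattice $\Z_p+p^k\mca{O}_{K_p}$ defines an isogenous pair over $\Phi_k$. Let $y_k$ be its image under $\pi$. The Hecke relation $\pi\circ T_p=a_p\pi$ says exactly that $\{y_k\}$ is a system of local points.

This completes the proof of Theorem \ref{thmlocal}. \qed

\section{Proof of main results}\label{secproof}

In \S\ref{ssfinite}, we construct Selmer classes at a finite level and prove Theorem \ref{thmC}. We prove Theorem \ref{thmB} in \S\ref{ssB}, and Theorem \ref{thmA} in \S\ref{ssA}.

Note that the torsion subgroup of $\bigcup_nE(H_n)$ is finite. Indeed, if $\ell\nmid N$ is inert in $K$, then all primes of $H_n$ above $\ell$ have residue field $\F_{\ell^2}$, and we may reduce modulo two such primes. (This argument is taken from \cite{NS}.) Multiplication by the order of this group turns relations modulo torsion into exact ones, both for points and for Selmer classes. So it suffices to obtain (H1) and (H2) modulo torsion.

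\subsection{Construction at a finite level}\label{ssfinite}

\begin{prop}\label{propfinite}
Suppose that $r_p(\chi_0)=1$, and let $m\in\mca{N}$ be a multiple of $c(\chi_0)$. Then there are classes $z_n\in H^1_f(H_n,T)$ for $n\mid m$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item They satisfy {\rm (H1)} and {\rm (H2)} modulo torsion.
\item The class $z_n(\chi)$ is torsion unless $r_p(\chi)=1$.
\item In $H^1_f(K,T_{\chi_0})$, we have
\[
\partial\bigl(z_{c(\chi_0)}(\chi_0)\bigr)\le\tfrac12\len\Sel_p(\chi_0)_{/\mathrm{div}}+\sum_v\delta_{v,p}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the local factor of which $\chi_0$ is a character. We use the notation of \S\ref{ssglobal}, and identify $C^1$ with $M$. Put $h:=\rk C^0$. By Corollary \ref{corsel}, the module $M_\chi\cap L_\chi$ has rank $h+r_p(\chi)$.

Choose a basis $b_1,\dots,b_{h+1}$ of $M_{\chi_0}\cap L_{\chi_0}$ such that $b_1,\dots,b_h$ have torsion classes. Then $b_{h+1}$ generates $H^1_f(K,T_{\chi_0})$ modulo torsion. Choose $w_1,\dots,w_h\in W$ such that $\langle w_i(\chi_0),b_j\rangle$ is $1$ for $i=j$ and $0$ otherwise.

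Let $\theta\colon S\to R$ be a surjection with kernel $MS$. We define an $R$-linear map $\Psi\colon S\to W$ by
\[
\langle\Psi(s),w\rangle=\theta(ww_1\cdots w_hs)\qquad(w\in W).
\]
The right-hand side vanishes for $w\in M$, so $\Psi$ takes values in $M$. We also write $\Psi$ for its specializations.

Let $s_\chi$ generate the line killed by $L_\chi$. Lemma \ref{lempair} and Corollary \ref{corsel} give the following.
\begin{itemize}
\item We have $\Psi(s_\chi)=0$ if $r_p(\chi)\ne1$.
\item We have $\Psi(s_\chi)\in M_\chi\cap L_\chi$ if $r_p(\chi)=1$.
\item We have $\Psi(s_{\chi_0})=\gamma b_{h+1}$ with $2\partial(\gamma)=\len\Sel_p(\chi_0)_{/\mathrm{div}}$.
\end{itemize}

For each $v\in\Sigma$, take a spinor system $\{s_{v,k}\}$ as in Theorem \ref{thmlocal}. For $n\mid m$, we put
\[
s_n:=\bigotimes_{v\in\Sigma}s_{v,\ord_vn}\in S .
\]
If $c(\chi)\mid n$, then $s_n(\chi)=e_n(\chi)s_{c(\chi)}(\chi)$, and this element is a multiple of $s_\chi$.

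Put $R^{(n)}:=R\otimes_{\Z_p[G_m]}\Z_p[G_n]$. The image of $\Psi(s_n)$ in $C^1\otimes R^{(n)}$ becomes a Selmer cocycle at every character of $R^{(n)}$. So it is a cocycle, and its class $z_n$ lies in the direct summand of $H^1_f(H_n,T)$ corresponding to $R^{(n)}$. Now (i) follows from Lemma \ref{lemchar}, and (ii) and (iii) follow from the properties of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The bound in Proposition \ref{propfinite} (iii) is finite and independent of $m$. The families satisfying (i)--(iii) form non-empty compact sets, which form a projective system as $m$ varies. Any element of the limit has the required properties modulo torsion.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{ssB}

By (Fin), for $\chi\in\mca{X}_1$, the module $E_\chi(K)$ has rank one over $\Z[\chi]$, and $r_p(\chi)=1$ for all $p$. In particular, $\mca{X}_1$ is stable under $\Gal(\overline{\Q}/\Q)$.

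Let $\Omega_n$ be the group of those $P\in E(H_n)/\mathrm{tors}$ such that $P(\chi)$ is torsion for all $\chi\notin\mca{X}_1$. For $m\in\mca{N}$, let $\mca{H}_m\subseteq\prod_{n\mid m}\Omega_n$ be the lattice of families satisfying (H1) and (H2). It is a $\Z[G_m]$-module.

The family in Proposition \ref{propfinite} defines an element of $\mca{H}_m\otimes\Z_p$. Indeed, by (ii) and (Fin), the class $z_n$ lies in $E(H_n)\otimes\Q_p$ after inverting $p$. Since $E(H_n)\otimes\Z_p$ is saturated in $H^1_f(H_n,T)$, its class modulo torsion lies in $\Omega_n\otimes\Z_p$. It remains to use (i) and the flatness of $\Z_p$.

\begin{lem}\label{lemML}
Fix $m\in\mca{N}$. As $m'$ runs through the multiples of $m$ in $\mca{N}$, the image of $\mca{H}_{m'}\to\mca{H}_m$ has finite and bounded index.
\end{lem}

\begin{proof}
By Lemma \ref{lemchar}, the map $\{P_n\}\mapsto(P_{c(\chi)}(\chi))_\chi$ embeds $\mca{H}_m$ in
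\[
\mca{M}:=\bigoplus_\chi E_\chi(K)/\mathrm{tors},
\]
where $\chi$ runs through representatives of the Galois orbits in $\mca{X}_1$ with $c(\chi)\mid m$. Let $\mca{I}$ be the image of $\mca{H}_{m'}$. Its projection to the summand indexed by $\chi$ is a $\Z[\chi]$-submodule of a module of rank one.

Apply Proposition \ref{propfinite} at level $m'$ to all primes $p$ and all conjugates of $\chi$. This bounds the colength of the projection at every prime of $\Z[\chi]$, independently of $m'$. The bound is zero at almost all primes, by (Fin) and Theorem \ref{thmlocal}. So there is an integer $b\ge1$, independent of $m'$, such that each projection contains $b$ times the summand.

The idempotents of $\Q[G_m]$ become integral after multiplication by $\#G_m$. Hence $\mca{I}\supseteq b\cdot\#G_m\cdot\mca{M}$.
\end{proof}

By Lemma \ref{lemML}, the images of the groups $\mca{H}_{m'}$ stabilize to a subgroup $\mca{H}_m^\circ\subseteq\mca{H}_m$ of finite index. The maps $\mca{H}^\circ_{m'}\to\mca{H}^\circ_m$ are surjective.

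Choose a cofinal chain $m_1\mid m_2\mid\cdots$ in $\mca{N}$, and an element of $\mca{H}^\circ_{m_1}$ whose components at the characters in $\mca{X}_1$ are all non-zero. We lift it step by step. At each step, the lifts form a coset of the kernel of $\mca{H}^\circ_{m_{j+1}}\to\mca{H}^\circ_{m_j}$. Let $\chi\in\mca{X}_1$ have conductor dividing $m_{j+1}$ but not $m_j$. By Lemma \ref{lemchar}, the map $\{P_n\}\mapsto P_{c(\chi)}(\chi)$ is not zero on this kernel.

A lattice is not covered by finitely many proper affine subspaces. So we can choose the lift such that all these components are non-zero. The limit is the required family. \qed

\subsection{Proof of Theorem \ref{thmA}}\label{ssA}

\begin{lem}\label{lemgenus}
Suppose that $w(E/K)=-1$. Then there is a square-free integer $d>1$ prime to $2ND$ such that the $2^\infty$-Selmer coranks over $\Q$ of the quadratic twists $E^d$ and $E^{dD}$ have sum $1$.
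\end{lem}

\begin{proof}
By Smith \cite[Theorem 1.1]{Sm}, for any elliptic curve over $\Q$, the quadratic twists of $2^\infty$-Selmer corank at least two have density zero. We apply this to $E$ and $E^D$. We obtain a square-free $d>1$ with $d\equiv1\bmod8ND$ such that both coranks are at most one. The congruence gives
\[
w(E^d/\Q)\,w(E^{dD}/\Q)=w(E/\Q)\,w(E^D/\Q)=-1 .
\]
By Monsky \cite{Mo}, the root number determines the parity of the $2^\infty$-Selmer corank. So the sum is odd, and equals $1$.
\end{proof}

Let $\chi$ be the character of $K(\sqrt d)/K$. It is a non-trivial quadratic character in $\mca{X}$, and $r_2(\chi)=1$. Let $\{P_n\}$ be as in Theorem \ref{thmB}, so that $P_{c(\chi)}(\chi)$ has infinite order.

A reflection $\tau$ of $\bigcup_nH_n$ acts by a sign on the line $(E(H_{c(\chi)})\otimes\Q)^\chi$. Since $\chi\ne1$, we can choose $\tau$ such that this sign is $\epsilon:=-w(E/\Q)$. The reflection $\tau$ commutes with the traces and with the elements $A_\ell$. So the points
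\[
\tilde P_n:=P_n+\epsilon\tau P_n
\]
satisfy (H1) and (H2). We have $\tau\tilde P_n=\epsilon\tilde P_n$, which implies (H3). Finally, $\tilde P_{c(\chi)}(\chi)\equiv2P_{c(\chi)}(\chi)$ modulo torsion, so the system is non-trivial. \qed

\section{Application to $p$-adic Heegner systems}\label{secapp}

Here, we record the unconditional $p$-adic form of Darmon's conjecture. For odd $p$, we use the following theorem from the preprint \cite{OA}: if an elliptic curve over $\Q$ has $\ell^\infty$-Selmer corank at most one for some prime $\ell$, then its Tate--Shafarevich group is finite. This theorem is not used elsewhere in this article.

\begin{cor}
Suppose that $w(E/K)=-1$. Then, for every prime $p$, there is a family $\{z_n\in H^1_f(H_n,T_pE)\}_{n\in\mca{N}}$ which satisfies {\rm (H1)--(H3)} and contains a non-torsion class.
\end{cor}

\begin{proof}
Let $d$ and $\chi$ be as in \S\ref{ssA}. We have $r_2(\chi)=1$. The quoted theorem, applied to $E^d$ and $E^{dD}$ with $\ell=2$, gives $r_p(\chi)=1$ for all $p$. We apply Theorem \ref{thmC}, and symmetrize by $\tau$ as in \S\ref{ssA}.
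\end{proof}

\end{document}
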